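\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{PatchingLemma}[Theorem]{Patching Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Ex}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A criterion for structural stability]{A criterion for structural stability of non-degenerate singularities of integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
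We determine which compact non-degenerate singular fibres of a real-analytic integrable system are structurally stable under real-analytic integrable perturbations. Near such a fibre the singular set is a union of connected submanifolds, each of which contributes one branch to the bifurcation diagram. We prove that the fibre is stable if and only if these branches are in general position, and that the perturbed momentum map is then carried to the original one by real-analytic diffeomorphisms. We also give a criterion for perturbations that keep the symplectic form. It follows that the connectedness condition, shown to be sufficient by Kudryavtseva and Oshemkov, is necessary for fibres of rank $0$ and for non-splitting fibres. Examples show that it is not necessary in general.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour of singular fibres of integrable systems under perturbation. An {\em integrable system} $(M^{2n},\omega,F)$ is a symplectic manifold with a {\em momentum map}
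$$
F=(f_1,\dots,f_n):M\to\R^n
$$
whose components are in involution and are independent almost everywhere. All these objects are real-analytic (``analytic'' for short). Hamiltonian vector fields are given by $\omega(\cdot,X_f)=\dd f$. For $a\in\R^n$ we write $A^a$ for the time-one map of $X_{a\cdot F}$. {\em Orbits} are the orbits of this local $\R^n$-action, and {\em fibres} are the connected components of the level sets of $F$. The {\em rank} of a point is the rank of $\dd F$ there, and the point is {\em singular} if its rank is less than $n$. The rank of a fibre is the least rank of its points. The germ of the system at a singular fibre is a {\em semilocal singularity}.

\begin{Definition}
Two systems $(M_i,\omega_i,F_i)$, $i=1,2$, are {\em equivalent} if some homeomorphism $\Psi:M_1\to M_2$ maps fibres onto fibres. They are {\em equivalent in a strong sense} if, moreover, $F_2\circ\Psi=J\circ F_1$ for a diffeomorphism $J$ between neighbourhoods of $F_1(M_1)$ and $F_2(M_2)$. They are {\em analytically equivalent} if both $\Psi$ and $J$ can be taken to be analytic diffeomorphisms.
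\end{Definition}

\subsection{Structurally stable singularities}

We use the notion of stability from \cite{Ku} and \cite[Def.~1.2]{KO}.

\begin{Definition}\label{def:stab}
A compact fibre $\cL$ is {\em structurally stable} if it has arbitrarily small open neighbourhoods $U_0$, with arbitrarily small complexifications $U_0^\C$, that have the following property. For every neighbourhood $U_1\Subset U_0$ of $\cL$ there is $\varepsilon>0$ such that, for every integrable system $(U_0,\tilde\omega,\tilde F)$ whose holomorphic extension is uniformly $\varepsilon$-close to that of $(\omega,F)$ on $U_0^\C$, the systems $(U,\omega,F)$ and $(\tilde U,\tilde\omega,\tilde F)$ are equivalent for some open sets $U,\tilde U\subseteq U_0$ containing $U_1$. The other two equivalences define {\em structural stability in a strong sense} and {\em analytic structural stability}.
\end{Definition}

The words ``arbitrarily small'' make stability a property of the germ at $\cL$. They matter for necessary conditions, because a perturbation that is analytic on a large domain can be constrained by other fibres \cite[Example 4.1]{KO}.

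The following is known about non-degenerate singularities.

1) Non-degenerate points have an analytic normal form \cite{Vey}, which persists under analytic integrable perturbations \cite{Ku,KO}.

2) A fibre satisfying the non-splitting condition (see Sec.~\ref{sec:indep}) is topologically an almost-direct product of elementary singularities \cite{Z1}. The symplectic form need not be a product, so perturbations of the factors do not in general give perturbations of the system.

3) For saddle singularities of rank $0$, Oshemkov and Tuzhilin \cite{OT} found a criterion for stability under component-wise perturbations. In two degrees of freedom, focus-focus points on one fibre can be separated by a smooth perturbation \cite{Z2}.

4) Izosimov proved that irreducible focus singularities are stable, and that their topological and smooth classifications coincide (see the account in \cite{KO}). Other focus singularities can have smooth moduli \cite{BI}.

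5) The closest result to ours is due to Kudryavtseva and Oshemkov \cite[Theorem 1.16]{KO}: a compact non-degenerate fibre satisfying their {\em connectedness condition} is structurally stable in a strong sense. The equivalence they obtain is a homeomorphism. They also announce a symplectic classification of these fibres.

Here we replace the connectedness condition by a strictly weaker one, prove that it is both sufficient and necessary, and obtain an analytic equivalence (Theorem \ref{thm:main}). There is no restriction on the dimension, the rank or the type of the fibre, and the non-splitting condition is not assumed. We solve the same problem for perturbations with $\tilde\omega=\omega$ (Theorem \ref{thm:fixed}).

\subsection{Non-degenerate singularities: Vey charts and sheets}

A singular point is {\em non-degenerate} if the transversal linearization of the action at this point is a Cartan subalgebra of the symplectic Lie algebra \cite{Z1,BF}. A fibre is non-degenerate if all its singular points are. The local models are built from three {\em blocks}, each with a symplectic form and a quadratic map $q$:
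$$
\begin{array}{llll}
\mbox{elliptic:}& w=x+iy\in\C,& \dd x\wedge\dd y,& q=\frac12|w|^2,\\
\mbox{hyperbolic:}& w=(x,y)\in\R^2,& \dd x\wedge\dd y,& q=xy,\\
\mbox{focus-focus:}& w=(x,y)\in\C^2,& \re(\dd x\wedge\dd y),& q=xy\in\C=\R^2.
\end{array}
$$
The time-one map $R^\tau$ of the Hamiltonian $\tau\cdot q$ is $w\mapsto e^{i\tau}w$ in the first case and $(x,y)\mapsto(e^{-\bar\tau}x,e^{\bar\tau}y)$ in the other two. The elliptic $q$ and the focus-focus $\im q$ have $2\pi$-periodic flows, and we call them {\em periodic}. The hyperbolic $q$ and the focus-focus $\re q$ are {\em non-periodic}; their complex flows have period $2\pi i$. For $w\ne0$ the three blocks have, respectively, the {\em angles}
\begin{equation}\label{eq:angles}
\theta=\arg w;\qquad \theta=\log|y|\ \mbox{ or }-\log|x|;\qquad \theta=\log\bar y\ \mbox{ or }-\log\bar x.
\end{equation}
In each case $(q,\theta)$ are local canonical coordinates and $\theta(R^\tau w)=\theta(w)+\tau$.

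A {\em Vey chart} at $m\in M$ consists of analytic coordinates $\Phi=(\lambda,\varphi,w_1,\dots,w_l)$ centred at $m$ and analytic coordinates $J$ centred at $F(m)$, such that $\omega$ is the sum of $\sum\dd\lambda_s\wedge\dd\varphi_s$ and the forms of the blocks $w_j$, and
\begin{equation}\label{eq:vey}
J\circ F=(\lambda,q(w_1),\dots,q(w_l)).
\end{equation}
The components of $J$ that correspond to blocks are its {\em singular components}. A Vey chart can be {\em re-centred} at any point of its domain: one replaces each block that does not vanish there by $(q,\theta)$, counts these among the coordinates $(\lambda,\varphi)$, and subtracts constants.

We say that a sequence of analytic functions, maps or forms {\em converges near} a compact set if its terms extend holomorphically to one fixed complex neighbourhood of the set and converge uniformly there. Every statement about such a sequence is meant for all sufficiently large values of its index $k$.

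\begin{Theorem}[{\cite{Vey}, \cite[Theorem 1.4(a), Lemma B.1(b)]{KO}}]\label{thm:vey}
Let $m$ be a regular or non-degenerate point.

{\rm(a)} There is a Vey chart at $m$.

{\rm(b)} Let $(\Phi,J)$ be a Vey chart at $m$, and let integrable systems $(\omega_k,F_k)$ converge to $(\omega,F)$ near $m$. Then there are coordinates $\Phi_k\to\Phi$ near $m$ and $J_k\to J$ near $F(m)$ in which $\omega_k$ and $J_k\circ F_k$ have the same normal form \eqref{eq:vey}.
\end{Theorem}

We call $(\Phi_k,J_k)$ a {\em perturbed chart}. In \cite{KO}, part (b) is stated for one choice of $\Phi$; any other choice differs from it by a fixed symmetry of the model.

From now on $\cL$ is a compact non-degenerate singular fibre and $F(\cL)=0$. The next lemma is proved in Sec.~\ref{sec:local}.

\begin{Lemma}\label{lem:sheets}
In a small neighbourhood of $\cL$, the singular set is a finite union of closed connected submanifolds $\Sigma_\alpha$ with non-empty connected intersections $K_\alpha=\Sigma_\alpha\cap\cL$. Each $\Sigma_\alpha$ carries an analytic germ $h_\alpha$ from $(\R^n,0)$ to $(\R,0)$ or $(\C,0)$, with the following property. At every $m\in\cL$ there is a Vey chart whose blocks are indexed by $I(m)=\{\alpha\mid m\in\Sigma_\alpha\}$ and in which
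$$
\Sigma_\alpha=\{w_\alpha=0\},\qquad h_\alpha\circ F=q(w_\alpha),\qquad \alpha\in I(m).
$$
The real components of $h_\alpha$ are unique up to sign. If $w_\alpha$ is elliptic, then $K_\alpha=\cL$.
\end{Lemma}

We call the $\Sigma_\alpha$ the {\em sheets} of $\cL$. The charts in the lemma, and those obtained from them by re-centring, are {\em adapted}. The real components of all the $h_\alpha$ are the {\em Vey functions} of $\cL$. They form an indexed family, so a function that belongs to two sheets is counted twice. Each is periodic or non-periodic.

\subsection{The independence condition}\label{sec:indep}

\begin{Definition}
The fibre $\cL$ satisfies the {\em independence condition} if the differentials at $0$ of its Vey functions are linearly independent. It satisfies the {\em weak independence condition} if the differentials at $0$ of the non-periodic Vey functions are linearly independent modulo the span of the differentials of the periodic ones.
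\end{Definition}

The sheet $\Sigma_\alpha$ is mapped onto a set with non-empty interior in the submanifold $\{h_\alpha=0\}$, its branch of the bifurcation diagram. Independence says that these submanifolds, one for each sheet, are in general position. It is an analogue of the normal crossings condition for stable maps \cite{GG}.

We compare it with two earlier conditions. The {\em connectedness condition} \cite[Def.~1.6]{KO} asks for an orbit $\cO_0\subseteq\cL$ of least rank with the following property: for each hyperbolic component and each periodic focus-focus component $g$ of a Vey chart at a point of $\cO_0$, the critical set of $g\circ F$ in a small neighbourhood of $\cL$ is connected and contains all compact orbits of $\cL$. The {\em non-splitting condition} \cite{Z1,BF} asks that $F$ have the same germ of critical values near $\cL$ as near each compact orbit of $\cL$.

\begin{Proposition}\label{prop:conn}
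{\rm(a)} The connectedness condition holds if and only if all the sheets have a common point in $\cL$. In this case the independence condition holds.

{\rm(b)} If $\cL$ has rank $0$ or satisfies the non-splitting condition, then the connectedness, independence and weak independence conditions are equivalent.
\end{Proposition}

The proof is in App.~\ref{app:fibres}.

\subsection{Main results}

\begin{Theorem}[Semilocal structural stability criterion]\label{thm:main}
For a compact non-degenerate singular fibre $\cL$ of an analytic integrable system, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\cL$ satisfies the independence condition;
\item[\rm(ii)] $\cL$ is structurally stable;
\item[\rm(iii)] $\cL$ is structurally stable in a strong sense;
\item[\rm(iv)] $\cL$ is analytically structurally stable.
\end{itemize}
In {\rm(iv)}, both diffeomorphisms can be chosen to tend to the identity as the perturbation tends to zero.
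\end{Theorem}

\begin{Theorem}[Fixed symplectic form]\label{thm:fixed}
If only perturbations with $\tilde\omega=\omega$ are allowed in Definition \ref{def:stab}, then each of {\rm(ii)}--{\rm(iv)} is equivalent to the weak independence condition.
\end{Theorem}

Together with Proposition \ref{prop:conn}, these give a converse to the theorem of \cite{KO}.

\begin{Corollary}
Let $\cL$ have rank $0$ or satisfy the non-splitting condition. Then $\cL$ is structurally stable if and only if it satisfies the connectedness condition. This holds whether or not $\omega$ is allowed to vary.
\end{Corollary}

Our conditions are also necessary for stability under $C^\infty$ perturbations, since these include the analytic ones. They are not sufficient for it, by \cite[Example 4.1]{KO}.

The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are immediate. Sufficiency of the two conditions is proved in Sec.~\ref{sec:stab}. There we use the idea of \cite{KO} of continuing perturbed Vey functions along the sets $K_\alpha$, and then solve Cousin problems instead of appealing to the topological classification. Necessity is proved in Sec.~\ref{sec:unstab}. It rests on Theorem \ref{thm:unfold}, which shows that the branches of the bifurcation diagram can be moved independently by analytic integrable perturbations.

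\section{Local singularities and their perturbations}\label{sec:local}

Over $\C$, a block splits into planes with linear coordinates $(\xi,\eta)$. These are $(w,\bar w)/\sqrt2$ in the elliptic case, $(x,y)$ in the hyperbolic case, and the two pairs $(x,y)$, $(\bar x,\bar y)$ in the focus-focus case. The products $\pi_j=\xi_j\eta_j$ and the components of the maps $q$ are linear combinations of each other. The time-$s$ flow of a holomorphic function $g(\lambda,\pi)$ is
\begin{equation}\label{eq:flow}
\varphi\mapsto\varphi+s\,\partial g/\partial\lambda,\qquad
\xi_j\mapsto e^{-s\gamma_j\partial g/\partial\pi_j}\xi_j,\qquad
\eta_j\mapsto e^{s\gamma_j\partial g/\partial\pi_j}\eta_j,
\end{equation}
with constants $\gamma_j\ne0$. Inspecting Taylor series, we see that a holomorphic first integral on a polydisc centred at the origin is a holomorphic function of $(\lambda,\pi)$, that is, of the momentum map.

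\begin{Lemma}\label{lem:unique}
{\rm(a)} Two Vey charts at $m$ have the same submanifolds $\{w_j=0\}$, up to order. The corresponding blocks have the same type, and their real singular components agree up to sign.

{\rm(b)} If two Vey charts at $m$ have the same singular components, then so do any two perturbed charts for $(\omega_k,F_k)$ converging to them.
\end{Lemma}

\begin{proof}
(a) The sets $\{w_j=0\}$ are the irreducible components of the germ of the singular set. Let $g$ be a real singular component of the second chart, written as a function of the variables $(\lambda,\pi)$ of the first. The flow of $g\circ F$ fixes $m$ and has period $2\pi$ or $2\pi i$ near $m$. By \eqref{eq:flow}, $\partial g/\partial\lambda=0$ and each $\partial g/\partial\pi_j$ takes values in a discrete set. So $g$ is a linear combination of singular components of the first chart. Only one block occurs in it, because the critical set of $g\circ F$ is a single set $\{w_j=0\}$. The eigenvalues of the linearized flow determine the type of this block, and the coefficients up to sign. (For $a\re q+b\im q$ they are $\pm a\pm ib$.)

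(b) Let $g_k,g_k'$ be corresponding real singular components of the two perturbed charts. Trajectories of $g_k'\circ F_k$ that start in a fixed small complex neighbourhood of $m$ stay in both charts for a whole period. As in (a), the derivatives of $g_k'$ with respect to the variables $(\lambda,\pi)$ of the first perturbed chart are constants from a fixed discrete set. They converge to the corresponding derivatives of $g_k$, which do not depend on $k$. Hence $g_k'-g_k$ is constant. The constant is zero, since $g_k\circ F_k$ and $g_k'\circ F_k$ both vanish at their critical points.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sheets}]
Consider pairs consisting of a point $m\in\cL$ and one of the germs $\{w_j=0\}$ at $m$. They form a compact, locally connected space, modelled on the sets $\cL\cap\{w_j=0\}$. So this space has finitely many components. By Lemma \ref{lem:unique}(a) and re-centring, the singular component attached to a pair is, up to signs, the same germ $h_\alpha$ throughout each component. Different blocks at one point have independent singular components. Hence each component projects injectively onto a compact connected set $K_\alpha\subseteq\cL$, and the germs $\{w_j=0\}$ glue to a submanifold $\Sigma_\alpha$ along it. Signs are adjusted by the symplectic maps $(x,y)\mapsto(y,-x)$ and $(x,y)\mapsto(\bar x,\bar y)$. In an elliptic block $q=0$ implies $w=0$, so $K_\alpha$ is open and closed in $\cL$.
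\end{proof}

Next we write maps preserving the momentum map as shifts along orbits. For smooth flows, such shift functions were studied by Maksymenko \cite{Ma}. We denote by $A_k^a$ the action of $(\omega_k,F_k)$.

\begin{Lemma}\label{lem:shift}
In the situation of Theorem \ref{thm:vey}{\rm(b)}, let analytic maps $\Theta_k\to\id$ near $m$ satisfy $F_k\circ\Theta_k=F_k$. Then there is a unique sequence of analytic $\R^n$-valued functions $a_k\to0$ near $m$ such that $\Theta_k(p)=A_k^{a_k(p)}(p)$.
\end{Lemma}

\begin{proof}
Work in a perturbed chart, on a fixed polydisc. The map $\Theta_k$ preserves $\lambda$, and $(\xi_j\circ\Theta_k)(\eta_j\circ\Theta_k)=\xi_j\eta_j$. Since $\eta_j\circ\Theta_k$ is not identically zero on $\{\xi_j=0\}$, we have $\xi_j\circ\Theta_k=u_{jk}\xi_j$ with $u_{jk}$ holomorphic. By the maximum principle $u_{jk}\to1$, and then $\eta_j\circ\Theta_k=u_{jk}^{-1}\eta_j$. By \eqref{eq:flow}, $\Theta_k(p)$ is obtained from $p$ by the flows of $\lambda$ and $\pi_j$ for the times $\varphi(\Theta_k(p))-\varphi(p)$ and $-\gamma_j^{-1}\log u_{jk}(p)$. The chain rule turns these times into a $\C^n$-valued solution $a_k\to0$.

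On a small closed ball of regular points of $F$, the vector fields of the components of $F_k$ are independent uniformly in $k$. So two solutions tending to $0$ agree on that ball, and hence near $m$. In particular, $a_k$ agrees with its complex conjugate.
\end{proof}

We shall use the following standard consequence of Cartan's Theorem B.

\begin{Lemma}\label{lem:cousin}
Let $C_1,\dots,C_l$ be compact subsets of an analytic manifold. Let analytic functions $a^k_{ij}\to0$ near $C_i\cap C_j$ satisfy $a^k_{ij}+a^k_{js}=a^k_{is}$ near $C_i\cap C_j\cap C_s$. Then $a^k_{ij}=a^k_i-a^k_j$ for some analytic functions $a^k_i\to0$ near $C_i$. In particular, a single analytic cocycle is a coboundary.
\end{Lemma}

\begin{proof}
Choose complex neighbourhoods $N_i$ of $C_i$ so small that the hypotheses hold on their double and triple intersections. By \cite{Gr}, $\bigcup C_i$ has a Stein neighbourhood $\Omega\subseteq\bigcup N_i$. Since the first cohomology of the structure sheaf of $\Omega$ vanishes, the coboundary operator of the cover $\{N_i\cap\Omega\}$ maps holomorphic $0$-cochains onto holomorphic $1$-cocycles. These are Fr\'echet spaces, so the operator is open, and a null sequence lifts to a null sequence. It remains to take real parts on the real locus.
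\end{proof}

\begin{Lemma}\label{lem:periodic}
{\rm(a)} The periodic Vey functions, composed with $F$, generate a torus action near $\cL$.

{\rm(b)} A linear combination $g$ of periodic Vey functions with $\dd g(0)=0$ vanishes identically. The linear relations among these functions are spanned by integer ones.

{\rm(c)} The form $\omega$ has an analytic primitive $\vartheta$ near $\cL$.
\end{Lemma}

\begin{proof}
(a) The fibre $\cL$ has a connected neighbourhood made of compact fibres. On it, the time-$2\pi$ map of a periodic component of $h_\alpha\circ F$ is analytic and is the identity near $K_\alpha$. So it is the identity.

(b) In a Vey chart at $m\in\cL$, the function $g\circ F$ has no linear part, and its quadratic part depends on $\lambda$ only. Thus $X_{g\circ F}$ vanishes at $m$ and has nilpotent linearization there. It is a Killing field of a torus-invariant metric, so the linearization is zero and the field vanishes identically. Hence $g=0$. The relations form the Lie algebra of the kernel of the torus action, which is a rational subspace.

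(c) Cover $\cL$ by finitely many adapted charts. In the $i$-th chart, let $\vartheta_i$ be $\lambda\cdot\dd\varphi$ plus half the contraction of the block forms with their Euler fields. This is a primitive of $\omega$ that vanishes on the orbits in $\cL$. Near a point of $\cL$, a primitive of $\vartheta_i-\vartheta_j$ is therefore constant on $\cL$. The primitives $a_{ij}$ that vanish on $\cL$ are unique, so they form a cocycle. Write $a_{ij}=a_i-a_j$ and put $\vartheta=\vartheta_i-\dd a_i$.
\end{proof}

\section{Structural stability of semilocal singularities}\label{sec:stab}

We first show that local conjugacies can always be patched. The proof of sufficiency then reduces to finding the diffeomorphism of the base.

\begin{PatchingLemma}\label{lem:patch}
Let $K$ be a compact set of regular and non-degenerate points, and let integrable systems $(\omega_k,F_k)$ converge to $(\omega,F)$ near $K$. Suppose that near each point of $K$ there are analytic maps $\Psi_k\to\id$ with $F_k\circ\Psi_k=F$. Then there are such maps near the whole of $K$.
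\end{PatchingLemma}

\begin{proof}
Write $K$ as a finite union of compact sets $C_i$ near which solutions $\Psi_{k,i}$ are given. Lemma \ref{lem:shift}, applied to $\Psi_{k,j}\circ\Psi_{k,i}^{-1}$, gives functions $a^k_{ij}\to0$ near each point of $C_i\cap C_j$ with
$$
\Psi_{k,j}(p)=A_k^{a^k_{ij}(p)}(\Psi_{k,i}(p)).
$$
By uniqueness they glue near $C_i\cap C_j$, and they form an additive cocycle. Write $a^k_{ij}=a^k_i-a^k_j$ by Lemma \ref{lem:cousin}. The maps $p\mapsto A_k^{a^k_i(p)}(\Psi_{k,i}(p))$ agree on overlaps and define $\Psi_k$.
\end{proof}

\subsection{Proof of sufficiency in Theorems \ref{thm:main} and \ref{thm:fixed}}

Assume weak independence. By Lemma \ref{lem:periodic}(b), there are coordinates on $(\R^n,0)$ that include all non-periodic Vey functions and a maximal linearly independent family of periodic ones. We pass to these coordinates, so that every $h_\alpha$ is linear.

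{\em Step 1: neighbourhoods.} Given an adapted chart at $m$, complete $(h_\alpha)_{\alpha\in I(m)}$ to linear coordinates on $\R^n$ by functions $\Lambda$. Then
\begin{equation}\label{eq:coord}
(\Lambda\circ F,\ \varphi,\ w_\alpha)
\end{equation}
are analytic coordinates at $m$, not necessarily canonical. Cover $\cL$ by finitely many small open boxes (products of balls) in such coordinates, centred at points of $\cL$. Let $V$ be their union. For small $\rho$, the sets $U_\rho=V\cap\{|F|<\rho\}$ are relatively compact in $V$ and form a basis of neighbourhoods of $\cL$. In a box, the path
\begin{equation}\label{eq:path}
s\mapsto(s\,\Lambda(F(p)),\ \varphi(p),\ \sqrt s\,w(p)),\qquad 0\le s\le1,
\end{equation}
joins $\cL$ to $p$, covers the segment $[0,F(p)]$, and stays in every sheet containing $p$.

Take $U_0=U_\rho$ with $\rho$ small, and any complexification of it. Given $U_1\Subset U_0$, choose $\rho'<\rho$ with $\overline{U_1}\subset U_{\rho'}$, and put $K=V\cap\{|F|\le\rho'\}$. This set is compact. The sets
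\begin{gather*}
Q:=F(K)=\{|z|\le\rho',\ h_\alpha(z)\ge0\mbox{ for all elliptic }\alpha\},\\
Q_\alpha:=F(K\cap\Sigma_\alpha)=Q\cap\{h_\alpha=0\}
\end{gather*}
are convex and contain $0$. Let $(\omega_k,F_k)\to(\omega,F)$ near $K$, where $\omega_k=\omega$ unless $\cL$ satisfies the independence condition. We shall find analytic maps $\Psi_k\to\id$ near $K$ and $J_k\to\id$ near $Q$ with
\begin{equation}\label{eq:goal}
J_k\circ F_k\circ\Psi_k=F.
\end{equation}
Then $U=U_{\rho'}$ and $\tilde U=\Psi_k(U)$ satisfy Definition \ref{def:stab} for large $k$. Since the sequence is arbitrary, the required $\varepsilon$ exists.

{\em Step 2: descent to the base.} Let $C$ be $K$ or $K\cap\Sigma_\alpha$. Suppose that each $m\in C$ is given a sequence of functions $g_{k,m}$ converging near $F(m)$, and that $g_{k,m'}=g_{k,m}$ near $F(m')$ whenever $m'\in C$ is close to $m$. We claim that all these sequences are restrictions of one sequence converging near $F(C)$.

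By compactness, finitely many of the sequences represent all of them. So, for some $\delta>0$ and all large $k$, we may assume that $g_{k,m}$ is holomorphic on the complex $\delta$-ball about $F(m)$ and is locally independent of $m$. Since $C\cap\cL$ is connected, its points all give the same germ at $0$. By \eqref{eq:path}, each $g_{k,m}$ is the analytic continuation of this germ along $[0,F(m)]$, so it depends only on $F(m)$. Radial continuations to nearby points agree, and $F(C)$ is convex. Hence the $g_{k,m}$ glue on the complex $\delta$-neighbourhood of $F(C)$, which proves the claim.

{\em Step 3: the map $J_k$ under the independence condition.} At each $m\in K\cap\Sigma_\alpha$, perturb an adapted chart by Theorem \ref{thm:vey}(b) and take its singular component with index $\alpha$. By Lemma \ref{lem:unique}(b) and re-centring, Step 2 applies. We obtain a sequence $h_\alpha^k\to h_\alpha$ near $Q_\alpha$. We want $J_k\to\id$ near $Q$ such that, for every $\alpha$,
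\begin{equation}\label{eq:J}
h_\alpha\circ J_k=u^k_\alpha h^k_\alpha,\qquad u^k_\alpha\to1\quad\mbox{near }Q_\alpha.
\end{equation}
Here $u_\alpha^k$ is analytic, complex-valued for focus-focus sheets and real-valued otherwise.

Put $Q'=Q\cap\{|h_\alpha|\le\epsilon\}$ and $Q''=Q\cap\{|h_\alpha|\ge\epsilon\}$, with $\epsilon>0$ so small that $h^k_\alpha\to h_\alpha$ near $Q'$. By Lemma \ref{lem:cousin}, $\log(h^k_\alpha/h_\alpha)=a_k'-a_k''$ near $Q'\cap Q''$, where $a_k'\to0$ near $Q'$ and $a_k''\to0$ near $Q''$. Then
$$
H^k_\alpha:=h^k_\alpha e^{-a_k'}=h_\alpha e^{-a_k''}
$$
is defined near all of $Q$ and converges to $h_\alpha$ there. Under the independence condition, the Vey functions are distinct coordinates on $\R^n$. Replacing each $h_\alpha$ by $H^k_\alpha$ and keeping the other coordinates gives $J_k$.

{\em Step 4: the map $J_k$ when $\omega_k=\omega$.} Now the periodic Vey functions may satisfy linear relations, and we must show that these persist. Let $g$ be an integer combination of them. It is linear, so we also regard it as a vector in $\R^n$. By Lemma \ref{lem:periodic}(a), $A_k^{2\pi g}\to\id$ near $K$. By Lemma \ref{lem:shift}, there is a unique sequence $c_k\to2\pi g$ near $K$ with $A_k^{c_k(p)}(p)=p$. Put
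$$
\mathcal I^g_k(p)=\frac1{2\pi}\oint\vartheta,
$$
the integral being taken over the loop $s\mapsto A_k^{sc_k(p)}(p)$, $0\le s\le1$. These functions converge near $K$. Orbits are isotropic, so $\vartheta$ is closed on them. Hence $\mathcal I^g_k$ is a first integral. It is additive in $g$, because $c_k$ is additive by uniqueness. Using perturbed charts and Step 2, we get $\mathcal I^g_k=g_k\circ F_k$, where $g_k$ converges near $Q$ and is additive in $g$.

Let $g$ be the periodic component of $h_\alpha$, and let $g^k$ be that of $h^k_\alpha$. Near a point of $K_\alpha$, uniqueness gives $c_k=2\pi\,\dd g^k\circ F_k$. So our loop is an orbit of the linear circle action generated by $g^k\circ F_k$ in the perturbed chart, and Stokes' formula gives $\mathcal I^g_k=g^k\circ F_k$. By analytic continuation, $g_k=g^k$ near $Q_\alpha$ and $g_k\to g$ near $Q$. By additivity and Lemma \ref{lem:periodic}(b), the functions $g_k$ satisfy all the linear relations that hold among the periodic Vey functions.

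For a focus-focus sheet, apply Lemma \ref{lem:cousin} again to write $\re(h^k_\alpha-h_\alpha)/|H^k_\alpha|^2=b_k'-b_k''$ near $Q'\cap Q''$. Then
$$
E^k_\alpha:=\re h^k_\alpha-|H^k_\alpha|^2b_k'=\re h_\alpha-|H^k_\alpha|^2b_k''
$$
converges to $\re h_\alpha$ near $Q$. Near $Q_\alpha$ we have
$$
E^k_\alpha+i\im h^k_\alpha=\bigl(1-e^{-a_k'}\,\overline{H^k_\alpha}\,b_k'\bigr)h^k_\alpha.
$$
Define $J_k$ by replacing each periodic coordinate $g$ by $g_k$, each hyperbolic $h_\alpha$ by $H^k_\alpha$, and each focus-focus $\re h_\alpha$ by $E^k_\alpha$. Since the relations persist, $g\circ J_k=g_k$ for every periodic Vey function $g$. Thus \eqref{eq:J} holds.

{\em Step 5: the map $\Psi_k$.} Let $m\in K$, and let $(\lambda_k,\varphi_k,w_{k,\alpha})$ be a perturbed adapted chart at $m$. The functions
$$
\bigl(\Lambda\circ J_k\circ F_k,\ \ \varphi_k,\ \ (u^k_\alpha\circ F_k)^{1/2}\,w_{k,\alpha}\bigr),\qquad\alpha\in I(m),
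$$
converge to \eqref{eq:coord} near $m$, so they are coordinates. By \eqref{eq:J}, the map $J_k\circ F_k$ has the same expression in them as $F$ has in \eqref{eq:coord}. The change of coordinates therefore solves \eqref{eq:goal} near $m$. Patching Lemma \ref{lem:patch}, applied to $(\omega_k,J_k\circ F_k)$, solves it near $K$. \qed

\section{Unfoldings and structurally unstable singularities}\label{sec:unstab}

In this section we state the unfolding theorem and a lemma on nearby fibres, and derive necessity from them. Their proofs are in App.~\ref{app:unfold} and App.~\ref{app:fibres}. No independence is assumed.

\begin{Theorem}[Unfolding]\label{thm:unfold}
Let $h^t_\alpha(z)$ be analytic in $(z,t)\in(\R^n\times\R^l,0)$, with $h^0_\alpha=h_\alpha$. Assume that for every periodic Vey function $g$ the difference $g^t-g$ does not depend on $z$. Then near $\cL$ there is an analytic family of integrable systems $(\omega_t,F_t)$ with $(\omega_0,F_0)=(\omega,F)$ and the following property. Every $m\in\cL$ has an adapted chart that extends to an analytic family of $\omega_t$-canonical coordinates $(\lambda_t,\varphi_t,w_t)$ and base coordinates $(\ell^t,h^t_\alpha)$, $\alpha\in I(m)$, with
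\begin{equation}\label{eq:family}
\ell^t\circ F_t=\lambda_t,\qquad h^t_\alpha\circ F_t=q(w_{t,\alpha}).
\end{equation}
If $g^t=g$ for all periodic Vey functions, one can take $\omega_t=\omega$.
\end{Theorem}

Fix such a family and a small compact neighbourhood $W$ of $\cL$ with $W\cap F^{-1}(0)=\cL$. Put $\cL_{z,t}=W\cap F_t^{-1}(z)$. As $(z,t)\to0$, these sets enter any given neighbourhood of $\cL$. Let
$$
\mathcal Z=\{(z,t)\mid h^t_\alpha(z)=0\mbox{ for all }\alpha\}.
$$

\begin{Lemma}\label{lem:fibres}
There is $\delta>0$ such that the following holds for $|z|,|t|<\delta$.

{\rm(a)} If $(z,t)\notin\mathcal Z$, then no connected component of $\cL_{z,t}$ is homeomorphic to $\cL$.

{\rm(b)} If $\mathcal Z$ is a submanifold and $(z,t)\in\mathcal Z$, then $\cL_{z,t}$ is homeomorphic to $\cL$.
\end{Lemma}

\subsection{Proof of necessity in Theorems \ref{thm:main} and \ref{thm:fixed}}

An analytic family extends holomorphically to a complex neighbourhood of $\cL\times\{0\}$. So for all sufficiently small $U_0$ and $U_0^\C$, the systems $(\omega_t,F_t)$ with $t\to0$ are arbitrarily small perturbations in the sense of Definition \ref{def:stab}. We take $U_0\subset W$ with $|F|<\delta/2$ on $U_0$. The sets $\cL_{z,t}$ are locally connected by \eqref{eq:family}. Hence a compact fibre of the restriction of $F_t$ to an open subset of $U_0$ is a connected component of some $\cL_{z,t}$.

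{\em Case 1: weak independence holds, but independence fails.} By Lemma \ref{lem:periodic}(b), the periodic Vey functions satisfy a non-trivial linear relation. Add a constant $t$ to one function that occurs in it, and leave all other Vey functions unchanged. For $t\ne0$ the new functions have no common zero. By Lemma \ref{lem:fibres}(a), the perturbed system has no fibre homeomorphic to $\cL$. So $\cL$ is unstable.

{\em Case 2: weak independence fails.} We show that $\cL$ is unstable even with $\omega$ fixed, which completes the proof of both theorems.

By Lemma \ref{lem:periodic}(b), the common zero set $P$ of the periodic Vey functions is a submanifold, and their differentials span its conormal space. We may assume that $P$ is a linear subspace. The $N$ non-periodic Vey functions define a germ $\chi:(P,0)\to(\R^N,0)$, which is not a submersion. Add to each of them an arbitrary polynomial of degree at most $2$, and let $t$ be the list of coefficients. Theorem \ref{thm:unfold} gives a family with $\omega_t=\omega$. The set $\mathcal Z$ is a submanifold, since on $P$ its equations can be solved for the constant terms. Put
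$$
Z_t=\{z\in P\mid |z|<\delta,\ \chi^t(z)=0\},\qquad \nu=\dim P-N.
$$
If $0$ is an isolated point of $Z_0$, we decrease $\delta$, before choosing $U_0$, so that $Z_0=\{0\}$.

For an open set $U\subseteq U_0$, let $Z_t(U)=\{z\in Z_t\mid\cL_{z,t}\subset U\}$. This is an open subset of $Z_t$. By Lemma \ref{lem:fibres}, it parametrizes the fibres of $F_t|_U$ that are homeomorphic to $\cL$. The map $F_t$ has a continuous section over $Z_t$, given in one chart \eqref{eq:family} by $z\mapsto(\ell^t(z),0,0)$. So an equivalence between $(U,\omega,F)$ and $(\tilde U,\omega,F_t)$ induces a homeomorphism
\begin{equation}\label{eq:homeo}
Z_0(U)\cong Z_t(\tilde U).
\end{equation}

Suppose that $\cL$ is stable. By Sard's theorem, $0$ is a regular value of $\chi^t$ for some arbitrarily small $t$. For such $t$, the set $Z_t$ is empty or a $\nu$-manifold. Apply \eqref{eq:homeo} with these $t$ and with every $U_1\Subset U_0$. Since $0\in Z_0(U)$, we find that $\nu\ge0$ and that $Z_0(U_0)$ is a topological $\nu$-manifold.

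Now fix $U_1$, and choose $\delta_1\in(0,\delta)$ such that $\cL_{z,t}\subset U_1$ for $|z|,|t|<\delta_1$. By \eqref{eq:homeo}, for {\em every} small $t$ the set $Z_t\cap\{|z|<\delta_1\}$ is homeomorphic to an open subset of $Z_0(U_0)$. We show that this is impossible.

If $\nu=0$, then $0$ is isolated in $Z_0$, so $Z_0=\{0\}$. Take a unit vector $v\in\ker\dd\chi(0)$ and a small $s>0$. The map
$$
z\mapsto\chi(z)-s^{-1}\langle z,v\rangle\,\chi(sv)
$$
equals $\chi^t$ for some $t=O(s)$. It has the two zeros $0$ and $sv$, a contradiction.

If $\nu\ge1$, add a small linear map to $\chi$ so that its differential at $0$ has rank exactly $N-1$. Then add a small quadratic map so that the second differential, as a quadratic form on the $(\nu+1)$-dimensional kernel with values in the cokernel, is non-degenerate. By the implicit function theorem and the Morse lemma, the germ of $Z_t$ at $0$ is the zero set of a non-degenerate quadratic form in $\nu+1$ variables. This is a point or a cone over some $S^a\times S^b$. The reduced homology of $S^a\times S^b$ has total rank $3$, so in neither case is $Z_t$ a $\nu$-manifold at $0$. This is again a contradiction. \qed

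\section{Examples of stable and unstable singularities}

\begin{Ex}[Stable fibres without the connectedness condition]\label{ex:atom}
Let $f$ be an analytic function on a symplectic surface $S$. Let $\Gamma$ be a compact component of $\{f=0\}$ whose critical points are non-degenerate saddles $p_1,\dots,p_n$, $n\ge2$. Choose analytic functions $g_1,\dots,g_{n-1}$ with $g_i(p_j)=\delta_{ij}$. On $S\times T^*T^{n-1}$, with momenta $\lambda_i$ on the second factor, put
$$
F=\Bigl(\lambda_1,\dots,\lambda_{n-1},\ f+\sum\lambda_ig_i\Bigr).
$$
The fibre $\Gamma\times T^{n-1}$ has $n$ disjoint hyperbolic sheets, so it violates the connectedness condition. Its branches are tangent to the hyperplanes $z_n=z_j$ ($j<n$) and $z_n=0$, which are in general position. Hence it is analytically structurally stable. Thus every saddle level $\Gamma$, however complicated, occurs in a stable singularity.
\end{Ex}

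\begin{Ex}[Two degrees of freedom]
For $n=2$, a stable fibre has at most two Vey functions. So the stable compact non-degenerate singular fibres are exactly the following:
\begin{itemize}
\item fibres of rank $1$ with one singular circle;
\item fibres of rank $1$ with exactly two singular circles, both hyperbolic, whose bifurcation curves cross transversally (these are splitting singularities, cf.\ \cite[Ch.~9]{BF});
\item focus-focus fibres with a single singular point;
\item centre-centre, centre-saddle and saddle-saddle fibres with exactly two sheets.
\end{itemize}
For instance, the fibres $\mathcal C_2$ of the Kovalevskaya top \cite[Example 4.1]{KO} have two hyperbolic circles over one bifurcation curve. Their germs are unstable under analytic perturbations, even with $\omega$ fixed.
\end{Ex}

\begin{Ex}[The two criteria differ]
Take a neighbourhood of an analytic focus-focus fibre with one singular point and Vey component $h$. Pass to its connected double cover, and multiply by $T^*S^1$ with momentum $\lambda$. We get a fibre with two sheets and $h_1=h_2=h$. Apply Theorem \ref{thm:unfold} with $h_1^t=h$ and $h_2^t=h-t\lambda$, and fix a small real $t\ne0$. The fibre $\cL_{0,t}$ has non-periodic Vey functions $\re h$ and $\re h-t\lambda$, and its two periodic Vey functions both equal $\im h$. It is therefore stable if $\omega$ is fixed, and unstable if $\omega$ may vary.
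\end{Ex}

\appendix

\section{Proof of Theorem \ref{thm:unfold}}\label{app:unfold}

We deform the system in each chart separately and then re-glue the charts. The angles \eqref{eq:angles} diverge at singular points, but the divergences cancel between two charts. The same cancellation underlies the symplectic invariants of \cite{DMT,VN}.

{\em Step 1: one chart.} Let $c$ be an adapted chart at a point of $\cL$, with base coordinates $J=(\ell,h_\alpha)$. Put $J^t=(\ell,h^t_\alpha)$ and $F^t_c=(J^t)^{-1}\circ J\circ F$. Near a regular point $p$, choose an angle \eqref{eq:angles} in each block. Together with $\varphi$, this gives functions $\theta_1,\dots,\theta_n$ with $\omega=\sum\dd(J_j\circ F)\wedge\dd\theta_j$. Define
$$
\sigma^t_c=(z,\zeta^t_c),\qquad z=F^t_c,\qquad \zeta^t_c=\sum_j\theta_j\,\dd J^t_j(z).
$$
Since $J^t(z)=J\circ F$, this is a local symplectomorphism to $(T^*\R^n,\sum\dd z_j\wedge\dd\zeta_j)$. So
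$$
G^t_c:=(\sigma^0_c)^{-1}\circ\sigma^t_c
$$
is a germ at $(p,0)$ of a family of symplectomorphisms, with $G^0_c=\id$ and $F\circ G^t_c=F^t_c$.

Changing the branch of an angle adds to $\zeta^t_c$ an integer multiple of $2\pi\,\dd g^t$, where $g$ is periodic. By hypothesis $\dd g^t=\dd g$, so $G^t_c$ does not change. Thus $G^t_c$ depends only on whether we use $x$ or $y$ in \eqref{eq:angles} for each non-elliptic block.

{\em Step 2: two charts.} Let $m\in\cL$ lie in the domains of $c$ and $c'$. In a block with index outside $I(m)$, exactly one of $x,y$ is non-zero at $m$. We use that one for the angle, and count $(q,\theta)$ among the regular coordinates. Near $m$, the two charts then read $(\lambda,\varphi,w_\alpha)$ and $(\lambda',\varphi',w'_\alpha)$, $\alpha\in I(m)$, with base coordinates $(\ell^t,h^t_\alpha)$ and $({\ell'}^t,h^t_\alpha)$. For $\alpha\in I(m)$ we allow either $x$ or $y$, but the same in both charts.

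We claim that there is an analytic germ $T^t_{cc'}$ at $(m,0)$ such that
\begin{equation}\label{eq:T}
T^t_{cc'}=(G^t_c)^{-1}\circ G^t_{c'}\quad\mbox{near }(p,0)
\end{equation}
for every regular $p$ close to $m$ and every allowed choice of angles at $p$.

In a non-elliptic block $\alpha\in I(m)$ we have $xy=x'y'$. By unique factorization in the ring of complex-valued analytic germs at $m$, either $x=ux'$ or $x=uy'$ with a unit $u$. The Hamiltonian field $X$ of $\re h_\alpha\circ F$ vanishes at $m$ and satisfies $Xx=-x$, $Xy'=y'$. The second possibility would give $Xu=-2u$, which fails at $m$. So $x=ux'$ and $y=u^{-1}y'$. In an elliptic block, the same argument applied to $w\bar w=w'\bar w'$ gives $w=uw'$ with $|u|=1$. In all cases
$$
w_\alpha=\epsilon_\alpha R^{\tau_\alpha}w'_\alpha,
$$
with signs $\epsilon_\alpha$ (equal to $1$ for non-hyperbolic blocks) and functions $\tau_\alpha$ analytic near $m$.

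Consider the analytic covector-valued function
$$
b=\varphi\cdot\dd\ell^0+\sum_\alpha\tau_\alpha\cdot\dd h_\alpha-\varphi'\cdot\dd{\ell'}^0,
$$
the differentials being evaluated at the value of $F$. At regular points choose the branches so that $\theta(w_\alpha)=\theta(w'_\alpha)+\tau_\alpha$. Then $b=\zeta^0_c-\zeta^0_{c'}$. The map $A^a$ adds $a$ to both terms, so $b$ is a first integral. Hence $b=\beta\circ F$ for an analytic $1$-form $\beta$ near $0\in\R^n$, and $\sigma^0_c\circ(\sigma^0_{c'})^{-1}$ is translation by $\beta$.

For $(p,t)$ near $(m,0)$, put $z=F^t_{c'}(p)$ and define $(\varphi^*,\tau^*_\alpha)$ by the invertible linear system
$$
\varphi^*\cdot\dd\ell^t(z)+\sum_\alpha\tau^*_\alpha\cdot\dd h^t_\alpha(z)=\varphi'(p)\cdot\dd{\ell'}^t(z)+\beta(z).
$$
Let $T^t_{cc'}(p)$ be the point whose coordinates in the chart $c$ are
$$
\bigl(\ell^t(z),\ \varphi^*,\ \epsilon_\alpha R^{\tau^*_\alpha}w'_\alpha(p)\bigr).
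$$
This map is analytic, also at singular points, and $T^0_{cc'}=\id$. Since $q(w'_\alpha(p))=h^t_\alpha(z)$, we have $F^t_c\circ T^t_{cc'}=F^t_{c'}$. At regular points, $\zeta^t_c\circ T^t_{cc'}=\zeta^t_{c'}+\beta(z)$. Hence $\sigma^t_c\circ T^t_{cc'}=\sigma^0_c\circ(\sigma^0_{c'})^{-1}\circ\sigma^t_{c'}$, which is \eqref{eq:T}.

By \eqref{eq:T} and the identity theorem, the germs constructed at nearby points of $\cL$ agree, they are symplectic, and
\begin{equation}\label{eq:cocycle}
T^t_{cc}=\id,\qquad T^t_{cc'}\circ T^t_{c'c''}=T^t_{cc''}.
\end{equation}

{\em Step 3: gluing.} Cover $\cL$ by finitely many open sets $O_i$, relatively compact in the domains of adapted charts $c_i$. Intersect them with a sufficiently thin neighbourhood of $\cL$. Then, for $t$ in a small ball $B$, the map $T^t_{ij}$ is defined on a compact neighbourhood $D_{ij}$ of $\overline{O_i}\cap\overline{O_j}$, and \eqref{eq:cocycle} holds near the triple intersections of the closures.

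Identify $(p,t)\in O_j\times B$ with $(T^t_{ij}(p),t)\in O_i\times B$ whenever $p\in D_{ij}$ and $T^t_{ij}(p)\in O_i$. As $B$ shrinks, such points $p$ are confined to an arbitrarily small neighbourhood of $\overline{O_i}\cap\overline{O_j}$. So for small $B$ this is an open equivalence relation. Its graph is closed because the $D_{ij}$ are compact. The quotient is therefore a Hausdorff analytic manifold $\mathcal M$. It carries a submersion $t:\mathcal M\to B$, symplectic forms on the slices $t=\mathrm{const}$, and a map $z:\mathcal M\to\R^n$ given by the $F^t_{c_i}$. The slice $t=0$ is the original system on $\bigcup O_i$.

By \cite{Gr}, $\mathcal M$ embeds analytically in a Euclidean space. The nearest-point projection onto the slice $t=0$, together with $t$, identifies a neighbourhood of $\cL$ in $\mathcal M$ analytically with a neighbourhood of $\cL\times\{0\}$ in $M\times B$. This gives the family $(\omega_t,F_t)$. Re-centring the charts $c_i$ gives \eqref{eq:family}.

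{\em Step 4: keeping $\omega$ fixed.} Suppose that the periodic functions do not depend on $t$. Let $\omega_i$ be the pull-back of $\omega$ to $O_i\times B\subset\mathcal M$, and let $\dd_t$ be the differential with respect to $t$ at fixed $z$. At regular points,
$$
\omega_i=-\dd(\zeta^t_{c_i}\cdot\dd z+\mu_i),\qquad \mu_i=\sum_j\theta_j\,(\dd_tJ^t_j)(z),
$$
where $\theta$ and $J^t$ belong to $c_i$. The multivalued angles do not occur in $\mu_i$. In the notation of Step 2,
$$
\mu_{ij}:=\mu_i-\mu_j=\varphi^*\cdot\dd_t\ell^t+\sum_\alpha\tau^*_\alpha\cdot\dd_th^t_\alpha-\varphi'\cdot\dd_t{\ell'}^t.
$$
So the $\mu_{ij}$ extend analytically over the singular points and form a cocycle near $\cL$. We have $\omega_i-\omega_j=-\dd(z^*\beta+\mu_{ij})$, and restricting to $t=0$ shows that $\dd\beta=0$. By Lemma \ref{lem:cousin}, $\mu_{ij}=\kappa_i-\kappa_j$, where each $\kappa_i$ is a combination of $\dd t_1,\dots,\dd t_l$ with analytic coefficients. Then $\omega_i+\dd\kappa_i$ is a global closed $2$-form near $\cL$ in $\mathcal M$, and it restricts to the symplectic form on each slice.

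The orthogonal complement of the slices with respect to this form is an analytic connection. Its parallel transport is symplectic, because the form is closed. Using transport along the rays of $B$ in place of the nearest-point projection, we get $\omega_t=\omega$. \qed

\section{Proofs of Lemma \ref{lem:fibres} and Proposition \ref{prop:conn}}\label{app:fibres}

\subsection{Proof of Lemma \ref{lem:fibres}}

Choose finitely many charts \eqref{eq:family}. In each, take a closed box in which $\lambda$, $\varphi$ and the coordinates $x,y$ of each block have norm at most $r$, where $r$ depends on the chart. We do this so that the interiors of the boxes cover $\cL$. For small $(z,t)$ they also cover $\cL_{z,t}$.

(a) Every chart contains all the elliptic blocks. If $h^t_\alpha(z)\ne0$ for an elliptic $\alpha$, then $\cL_{z,t}$ has dimension greater than $\dim\cL$ at each of its points, and we are done. So assume that all elliptic $h^t_\alpha(z)$ vanish and that $h^t_\beta(z)\ne0$ for some other index $\beta$.

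The number of orbits in a fibre is a topological invariant of the fibre. Indeed, consider a point where $a$ hyperbolic and $b$ focus-focus blocks vanish. Near it the fibre is the product of a Euclidean space, $a$ crosses, and $b$ pairs of planes meeting at a point. The top non-zero local homology group there has rank $3^a2^b$, which determines $(a,b)$. The orbits are the connected components of the sets on which $(a,b)$ is constant. It therefore suffices to show that $\cL_{z,t}$ has fewer orbits than $\cL$.

A {\em label} $s$ consists of a chart and, for each of its blocks, one of the conditions $w_\alpha=0$, $x=r$, $x=-r$, $y=r$, $y=-r$. For elliptic blocks only the first is allowed. Let $I_s$ be the set of $\alpha$ with the condition $w_\alpha=0$. Let $p_s(z,t)$ be the point satisfying these conditions together with
$$
\lambda_t=\ell^t(z),\qquad\varphi_t=0,\qquad q(w_{t,\alpha})=h^t_\alpha(z)\ \mbox{ for the blocks outside }I_s.
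$$
It depends continuously on $(z,t)$, and its rank for $F_t$ does not depend on $(z,t)$. The point $p_s(0,0)$ lies in $\cL$, on exactly the sheets in $I_s$. Call $s$ {\em admissible} if $p_s(z,t)\in\cL_{z,t}$, that is, if $h^t_\alpha(z)=0$ for all $\alpha\in I_s$. By the flows inside a box, any point of $\cL_{z,t}$ can be moved to some $p_s(z,t)$. So every orbit of $\cL_{z,t}$ has an admissible label. In the same way every orbit of $\cL$ contains some $p_s(0,0)$, so $\cL$ has finitely many orbits.

Suppose that $s,s'$ are admissible and that $A^a(p_s(0,0))=p_{s'}(0,0)$ for some $a$. Apply the same element $a$ of the perturbed action to $p_s(z,t)$. For small $(z,t)$ we get a point of $\cL_{z,t}$ that is close to $p_{s'}(0,0)$ and has the same rank. Its blocks outside $I_{s'}$ are non-zero, so its blocks in $I_{s'}$ vanish. Hence it lies on the orbit of $p_{s'}(z,t)$. There are finitely many pairs of labels, so one $\delta$ serves for all.

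Thus the number of orbits of $\cL_{z,t}$ is at most the number of orbits of $\cL$ that contain a point $p_s(0,0)$ with $s$ admissible. Such points lie outside $K_\beta$, which is a non-empty union of orbits. This proves (a).

(b) Join $(0,0)$ to $(z,t)$ by a short smooth path $(z(s),t(s))$ in $\mathcal Z$, and let $Y=\bigcup_s\cL_{z(s),t(s)}\times\{s\}$. In each chart, $Y$ is given by
$$
\lambda_{t(s)}-\ell^{t(s)}(z(s))=0,\qquad q(w_{t(s)})=0,
$$
so it is a finite union of submanifolds. Lift $\partial/\partial s$ to the vector field that keeps $\lambda_{t(s)}-\ell^{t(s)}(z(s))$, $\varphi_{t(s)}$ and $w_{t(s)}$ constant. It is tangent to each of these submanifolds. This property does not depend on the chart, since it can be tested at the manifold points of $Y$, which are dense. Patch the lifts by a smooth partition of unity. The resulting flow preserves the compact set $Y$ and carries $\cL$ homeomorphically onto $\cL_{z,t}$. \qed

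\subsection{Proof of Proposition \ref{prop:conn}}

Every non-empty compact union of orbits in $\cL$ contains a compact orbit, since by \eqref{eq:vey} an orbit of least rank in it is closed.

(a) Assume the connectedness condition. Let $\Sigma_\alpha\supseteq\cO_0$ be a non-elliptic sheet, and let $g$ be its component named in that condition. Near $\Sigma_\alpha$, the critical set of $g\circ F$ coincides with $\Sigma_\alpha$. Being connected, it equals $\Sigma_\alpha$. Since elliptic sheets contain $\cL$, every compact orbit lies on all the sheets through $\cO_0$. It lies on no other sheet, because $\cO_0$ has least rank. Each $K_\beta$ contains a compact orbit, so all sheets pass through $\cO_0$.

Conversely, let the sheets have a common point in $\cL$. An adapted chart there shows that independence holds. The set $\bigcap K_\alpha$ contains a compact orbit $\cO_0$, which has least rank. By \cite[Proposition 3.5]{Z1}, the total number of hyperbolic and focus-focus blocks is the same at all compact orbits of a non-degenerate fibre. So every compact orbit lies on all the sheets. Let $g$ be a component of $h_\alpha$. By \eqref{eq:vey}, $g\circ F$ is critical at $m$ exactly when $\dd g(F(m))$ lies in the span of the components of the $\dd h_\beta(F(m))$, $\beta\in I(m)$. By independence, this means that $m\in\Sigma_\alpha$. Hence the connectedness condition holds.

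(b) Assume weak independence. We show that the sheets have a common point. If $m\in\cL$ has rank $0$, the components of the $\dd h_\alpha(0)$, $\alpha\in I(m)$, span $(\R^n)^*$. A sheet missing $m$ would be non-elliptic, and its non-periodic Vey function would violate weak independence.

Now assume the non-splitting condition, and suppose that a sheet $\Sigma_\beta$ misses a point $m$ of a compact orbit. Near $0$, the set $F(\Sigma_\beta)$ lies in $\bigcup_{\alpha\in I(m)}\{h_\alpha=0\}$. It has interior points in $\{h_\beta=0\}$ arbitrarily close to $0$. So some $h_\alpha$ with $\alpha\in I(m)$ vanishes on $\{h_\beta=0\}$, and the components of $\dd h_\alpha(0)$ are combinations of those of $\dd h_\beta(0)$. If $\alpha$ is elliptic, this is impossible, because $h_\alpha$ and $h_\beta$ occur in one chart. Otherwise it contradicts weak independence. \qed

\begin{thebibliography}{99}

\bibitem{BF} A.~V. Bolsinov, A.~T. Fomenko, {\em Integrable Hamiltonian Systems: Geometry, Topology, Classification}, Chapman \& Hall/CRC, 2004.

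\bibitem{BI} A. Bolsinov, A. Izosimov, {\em Smooth invariants of focus-focus singularities and obstructions to product decomposition}, J. Symplectic Geom. {\bf 17} (2019); arXiv:1706.07456.

\bibitem{DMT} J.-P. Dufour, P. Molino, A. Toulet, {\em Classification des syst\`emes int\'egrables en dimension 2 et invariants des mod\`eles de Fomenko}, C. R. Acad. Sci. Paris S\'er. I {\bf 318} (1994), 949--952.

\bibitem{GG} M. Golubitsky, V. Guillemin, {\em Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{Gr} H. Grauert, {\em On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. {\bf 68} (1958), 460--472.

\bibitem{Ku} E.~A. Kudryavtseva, {\em Hidden toric symmetry and structural stability of singularities in integrable systems}, Eur. J. Math. {\bf 8} (2022); arXiv:2008.01067.

\bibitem{KO} E.~A. Kudryavtseva, A.~A. Oshemkov, {\em Structurally stable non-degenerate singularities of integrable systems}, Russ. J. Math. Phys. {\bf 29} (2022); arXiv:2112.00130 (numbering as in the arXiv version).

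\bibitem{Ma} S. Maksymenko, {\em Smooth shifts along trajectories of flows}, Topology Appl. {\bf 130} (2003), 183--204.

\bibitem{OT} A.~A. Oshemkov, M.~A. Tuzhilin, {\em Integrable perturbations of saddle singularities of rank 0 of integrable Hamiltonian systems}, Sb. Math. {\bf 209} (2018), 1351--1375.

\bibitem{Vey} J. Vey, {\em Sur certains syst\`emes dynamiques s\'eparables}, Amer. J. Math. {\bf 100} (1978), 591--614.

\bibitem{VN} S. V\~u Ng\d{o}c, {\em On semi-global invariants for focus-focus singularities}, Topology {\bf 42} (2003), 365--380.

\bibitem{Z1} N.~T. Zung, {\em Symplectic topology of integrable Hamiltonian systems, I: Arnold--Liouville with singularities}, Compositio Math. {\bf 101} (1996), 179--215.

\bibitem{Z2} N.~T. Zung, {\em A note on focus-focus singularities}, Differential Geom. Appl. {\bf 7} (1997), 123--130.

\end{thebibliography}

\end{document}
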